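\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcN}{\mathcal{N}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Riemann--Roch for quantized rational chip-firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemann--Roch theorem for chip-firing on graphs with any number of weighted vertices called hubs. It uses the unmodified Baker--Norine rank and contains the Baker--Norine theorem as a special case. It applies to the quantized rational model of Backman, Loehr, and Warrington on the complete graph, and to that model with an arbitrary multigraph superimposed. We classify the symmetric firing lattices that have unique reduced configurations, and the theorem applies to all of them. For the rational model with parameters $(a,b)$, we find the rank of every divisor. It equals the rank of the corresponding divisor on a curve $y^a=f(x)$, and the Weierstrass partitions of the game are exactly the simultaneous $(a,b)$-cores. Summing ranks over divisor classes gives the graded character of the rational parking space and the rational $q$-Catalan number. We deduce the total number of cells of each content in all $(a,b)$-cores, which refines Johnson's theorem on their average size.
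\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this article is to extend the Riemann--Roch theory of graphs to the setting of rational parking functions. Backman, Loehr, and Warrington~\cite{BLW} recently found a chip-firing game, with fractional edge weights and a rounding rule, whose superstable configurations are the rational parking functions. They computed its critical group and proved a duality whose classical version is related to Riemann--Roch duality. We show that their game satisfies a Riemann--Roch formula, and we deduce this from a theorem that also contains the formula of Baker and Norine~\cite{BN} for every graph.

The general theorem is stated in \S\ref{subsec:hub} and applied to quantized firing in \S\ref{subsec:quant}. Section~\ref{subsec:symm} classifies the symmetric models. In \S\ref{subsec:rank} and \S\ref{subsec:enum} we describe the rank function of the rational model and its enumerative consequences. Earlier work is discussed in \S\ref{subsec:related}.

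\subsection{Chip-Firing with Hubs}\label{subsec:hub}

Let $G$ be a connected loopless multigraph on a finite vertex set $V$ with $|V|\geq2$. Write $m_{vw}$ for the number of edges joining $v$ and $w$. Give each vertex $v$ a positive integer \emph{weight} $p_v$. A \emph{divisor} is a function $D:V\to\Z$, and $\deg D=\sum_vD(v)$. When $v$ \emph{fires}, it sends $p_w$ chips along each edge from $v$ to $w$. It therefore loses
\[ s_v=\sum_w m_{vw}p_w \]
chips. \emph{Borrowing} is the inverse of firing. Write $D\sim D'$ if some sequence of these moves turns $D$ into $D'$.

A divisor is \emph{winnable} if it is equivalent to a nonnegative divisor. The \emph{rank} $r(D)$ is $-1$ if $D$ is unwinnable. Otherwise it is the largest $r$ such that $D-E$ is winnable for all $E\geq0$ of degree $r$.

Call $v$ a \emph{hub} if $p_v>1$ and \emph{ordinary} if $p_v=1$. We say $G$ is a \emph{hub graph} if the following conditions hold.
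\begin{itemize}
\item[(H1)] No edge joins two hubs.
\item[(H2)] Each hub $v$ is joined to all of its neighbors by the same number $c_v$ of edges.
\end{itemize}
Set $q_v=c_vp_v$ for a hub and $q_v=1$ for an ordinary vertex, and let $d_v=\gcd(q_v,s_v)$. Define the \emph{canonical divisor} $K$ and the \emph{genus} $g$ by
\begin{equation}\label{eq:K}
 K(v)=s_v-q_v+d_v-2,\qquad 2g-2=\deg K.
\end{equation}

\begin{theorem}\label{thm:RR}
Every divisor $D$ on a hub graph satisfies
\[ r(D)-r(K-D)=\deg D+1-g. \]
\end{theorem}

With no hubs, this is the Baker--Norine theorem. Example~\ref{ex:sharp} shows that neither (H1) nor (H2) can be omitted, even if $K$ and $g$ are allowed to change.

\subsection{Quantized Chip-Firing}\label{subsec:quant}

Quantized firing~\cite{BLW} takes place on the vertices $[n]=\{1,\ldots,n\}$ and a sink $0$. We give the sink edges weight $1$, and the other edges have real weights $w_{ij}\geq0$. For nonempty $S\subseteq[n]$, the move $\phi_S$ removes $1+\lfloor\sum_{j\in[n]\setminus S}w_{ij}\rfloor$ chips from each $i\in S$ and adds $\lfloor\sum_{i\in S}w_{ij}\rfloor$ chips to each $j\in[n]\setminus S$.

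The sink's chips are not recorded in~\cite{BLW}. We record them, and we credit the sink with the net loss of the other vertices, including rounding errors. Each $\phi_S$ then preserves degree. Define the rank of a divisor on $\{0\}\cup[n]$ as above, using the equivalence relation generated by the moves $\phi_S$.

\begin{theorem}\label{thm:quant}
Let $M$ be any loopless multigraph on $[n]$, with edge multiplicities $m_{ij}$. Let $p$ be a positive integer coprime to $n$, and set $w_{ij}=m_{ij}+p/n$ for all $i\neq j$. Then quantized chip-firing satisfies $r(D)-r(K-D)=\deg D+1-g$, where
\[ K(0)=n-p-1,\qquad K(i)=\deg_M(i)+p-2,\qquad g=|E(M)|+\tfrac12(p-1)(n-1). \]
\end{theorem}

The \emph{rational model} with coprime parameters $(a,b)$ is the case where $M$ has no edges, $p=a$, and $n=b$. This is the main model of~\cite{BLW}. Its genus is $(a-1)(b-1)/2$, and its critical group is
\[ \mcG=\Z^b/(a\Z^b+\Z\ones)\cong\Z_a^{b-1},\qquad \ones=(1,\ldots,1). \]

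\begin{remark}
For $a=b+1$, the rational model has the same divisor classes as the complete graph $K_{b+1}$. In general it does not come from a graph. For $a=2$ and odd $b\geq3$, the group $\mcG$ requires $2g$ generators, whereas the critical group of a graph of genus $g$ requires at most $g$.
\end{remark}

\subsection{Symmetric Models and Vector Parking Functions}\label{subsec:symm}

One may ask whether other firing rules lead to other families of parking functions. The next theorem answers this question for symmetric rules, using only the lattice that the moves generate.

For $x\in\Z^n$, let $|x|=\sum_ix_i$. Given a subgroup $L\subseteq\Z^n$ of finite index, call $x\geq0$ \emph{reduced} if it minimizes $|x|$ among the nonnegative vectors of $x+L$. Let $G(m,c,p)$ be the hub graph on $\{0\}\cup[n]$ in which the vertices of $[n]$ are ordinary, each pair of them is joined by $m$ edges, and each of them is joined by $c$ edges to a vertex $0$ of weight $p$. Let $L(m,c,p)\subseteq\Z^n$ be the lattice generated by its firing moves, with coordinate $0$ omitted.

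\begin{theorem}\label{thm:symm}
Let $n\geq2$, and let $L\subseteq\Z^n$ be an $S_n$-invariant subgroup of finite index.
\begin{enumerate}
\item Every coset of $L$ has a unique reduced vector if and only if $L=L(m,c,p)$ for some $m\geq0$ and $c,p\geq1$ with $\gcd(p,n)=1$.
\item In that case, $x\geq0$ is reduced if and only if, for each $i\in[n]$, its $i$th smallest entry is less than
\[ u_i=c+m(i-1)+c\lfloor(i-1)p/n\rfloor. \]
\end{enumerate}
\end{theorem}

So every symmetric model with unique reduced vectors satisfies Riemann--Roch. Taking $p=1$ gives the vector parking functions of complete multigraphs (see~\cite{GH}), and taking $c=1$ gives rational parking functions. Other choices give further families, such as $(u_1,u_2,u_3)=(2,3,6)$ for $(m,c,p)=(1,2,2)$.

\subsection{Ranks in the Rational Model}\label{subsec:rank}

Fix coprime positive integers $a,b$, and let $g=(a-1)(b-1)/2$. Write $\langle k\rangle$ for the remainder of $k$ modulo $a$, and $k^+=\max(k,0)$. For a divisor $D$ and $j\in\Z_a$, put
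\[ \sigma_j(D)=\sum_{i=1}^b\langle D(i)+j\rangle. \]
Let $D_d$ be the divisor of degree $d$ that agrees with $D$ away from the sink. For $i\geq0$, let $\delta_i$ be the least $d$ with $r(D_d)\geq i$. The \emph{Weierstrass partition} $\lambda(D)$ has parts $\lambda_i=g+i-\delta_i$ for $i\geq0$ (cf.~\cite{Pfl}). It depends only on the image of $D$ in $\mcG$. An \emph{$(a,b)$-core} is a partition with no hook of length $a$ or $b$.

Choose distinct $\xi_1,\ldots,\xi_b\in\C$, and let $X$ be the smooth projective model of the curve $y^a=\prod_i(x-\xi_i)$. Let $P_0$ be its point at infinity, and let $P_i=(\xi_i,0)$ for $i\in[b]$.

\begin{theorem}\label{thm:rank}
The following statements hold in the rational model.
\begin{enumerate}
\item For every divisor $D$,
\[ r(D)+1=\sum_{j\in\Z_a}\left(\left\lfloor\frac{\deg D-\sigma_j(D)}{a}\right\rfloor+1\right)^{+}. \]
\item For every divisor $D$, we have $r(D)+1=h^0\bigl(X,\sum_{i=0}^bD(i)P_i\bigr)$. Conversely, every divisor on $X$ has the same degree and rank as some divisor of the game.
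\item The map $D\mapsto\lambda(D)$ induces a bijection from the $S_b$-orbits on $\mcG$ to the $(a,b)$-cores.
\item For $r\geq1$, the least degree of a divisor of rank at least $r$ is the $r$th smallest positive element of the semigroup $a\Z_{\geq0}+b\Z_{\geq0}$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $a=5$ and $b=3$, so $g=4$. Let $D$ have chip counts $1,0,0$ away from the sink. The numbers $\sigma_j(D)$ are $1,4,7,10,8$. For $d=0,1,\ldots,7$, the ranks $r(D_d)$ are $-1,0,0,0,1,1,2,3$. Hence $\lambda(D)=(3,1)$.
\end{example}

\subsection{Rational $q$-Catalan Numbers and Cores}\label{subsec:enum}

Write $[k]_t=1+t+\cdots+t^{k-1}$. For $w\in S_b$ with cycle lengths $\mu_1,\mu_2,\ldots$, define
\[ \chi_w(t)=\frac{1}{[a]_t}\prod_i[a]_{t^{\mu_i}},\qquad
 \Cat_{a,b}(t)=\prod_{i=2}^b\frac{[a+i-1]_t}{[i]_t}. \]
These are the graded character of the rational parking space and the rational $q$-Catalan number, written in the variable $t$; see~\cite{ALW,BEG}. The \emph{content} of a cell of a partition is its column index minus its row index.

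\begin{theorem}\label{thm:enum}
Fix coprime positive integers $a,b$ and a permutation $w\in S_b$.
\begin{enumerate}
\item The sum of $(r(D)+1)\,t^{\deg D}$ over the divisor classes fixed by $w$ is $\chi_w(t)/(1-t)^2$. The same sum over the $S_b$-orbits of divisor classes is $\Cat_{a,b}(t)/(1-t)^2$.
\item Write $\Cat_{a,b}(t)=\sum_kC_kt^k$. The total number of cells of content $\ell$ in all $(a,b)$-cores is
\[ \sum_kC_k\,(k-g-|\ell|)^+. \]
With $\chi_w$ in place of $\Cat_{a,b}$, this formula counts the cells of content $\ell$ in the partitions $\lambda(D)$, as $D$ runs over the elements of $\mcG$ fixed by $w$.
\item The average size of $\lambda(D)$ over the elements of $\mcG$ fixed by $w$ is $(a^2-1)(\sum_i\mu_i^2-1)/24$. The average size of an $(a,b)$-core is $(a-1)(b-1)(a+b+1)/24$.
\end{enumerate}
\end{theorem}

The last assertion is known: it was conjectured by Armstrong (see~\cite{AHJ}) and proved by Johnson~\cite{Joh}. The case of~(c) where $w$ is the identity corresponds to a weighted version conjectured by Fayers and proved by Wang~\cite{Wang}. Part~(b) refines both results. It shows that the average size of a core is half the variance of the coefficient distribution of $\Cat_{a,b}(t)$.

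\begin{example}
We have $\Cat_{5,3}(t)=1+t^2+t^3+t^4+t^5+t^6+t^8$. For $\ell=0,1,2,3$, part~(b) gives $7,4,2,1$. These are the numbers of cells of those contents in the seven cores $\varnothing$, $(1)$, $(2)$, $(1,1)$, $(3,1)$, $(2,1,1)$, $(4,2,1,1)$.
\end{example}

\subsection{Related Prior Work}\label{subsec:related}

We begin with Riemann--Roch theory. Baker and Norine~\cite{BN} reduced their theorem to two properties of unwinnable divisors, and we use that reduction in \S\ref{subsec:proofRR}. Amini and Manjunath~\cite{AM} formulated these properties for sublattices of the root lattice. Asadi and Backman~\cite{AB} and Lorenzini~\cite{Lor} studied directed and arithmetical graphs, where the properties can fail. Hujter and T\'othm\'er\'esz~\cite{HT} approached Riemann--Roch through non-terminating games, as we do. Lemma~\ref{lem:cycles} below is a form of results of Bj\"orner and Lov\'asz~\cite{BL} on such games. Our contribution is the class of hub graphs, its canonical divisor, and the verification of the two properties.

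Laplacians with vertex weights were studied by Chung and Langlands~\cite{CL}. Doyle~\cite{Doy} considered a related game on weighted graphs, raised the question of a Riemann--Roch theorem for it, and noted that the obvious candidates for a canonical divisor fail. James and Miranda~\cite{JM} proved a Riemann--Roch theorem for real edge weights, but their divisors are real-valued.

Next we turn to explicit ranks. Formulas for the rank on a complete graph are due to Cori and Le~Borgne~\cite{CLB} and to Folinsbee and Friedman~\cite{FF}. The formula in~\cite{FF} also uses sums of remainders and is the closest precedent for Theorem~\ref{thm:rank}(a). Cools and Panizzut~\cite{CP} proved the case $a=b+1$ of Theorem~\ref{thm:rank}(d), and splitting types on complete graphs are studied in~\cite{ABC}. On the curve $X$, the decomposition of a Riemann--Roch space into eigenspaces is standard~\cite{KZ,Mah}. The point of Theorem~\ref{thm:rank}(b) is that the combinatorial rank gives the same answer.

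Finally, the correspondence between cores, rational Dyck paths, and sets of integers closed under adding $a$ and $b$ is well known; see Anderson~\cite{And} and Gorsky and Mazin~\cite{GM}. Oblomkov and Shende~\cite{OS} obtained the rational $q$-Catalan number from Hilbert schemes of the singularity $x^b=y^a$, a geometric counterpart of the orbit sum in Theorem~\ref{thm:enum}(a). We deduce Theorem~\ref{thm:rank}(d) from part~(c) and a containment theorem of Vandehey~\cite{Van,Fay}.

\section{Riemann--Roch for Hub Graphs}\label{sec:RR}

This section proves Theorem~\ref{thm:RR}. Fix a hub graph $G$. Let $\ee_v$ be the divisor with a single chip at $v$. Borrowing at $v$ adds the divisor
\[ \beta_v=s_v\ee_v-\sum_wm_{vw}p_w\ee_w. \]
For $f\in\Z^V$, write $\beta f=\sum_vf(v)\beta_v$. Then
\begin{equation}\label{eq:beta}
 (\beta f)(v)=s_vf(v)-p_v\sum_wm_{vw}f(w)
 =\sum_wm_{vw}p_vp_w\left(\frac{f(v)}{p_v}-\frac{f(w)}{p_w}\right).
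\end{equation}
By considering the vertices where $f(v)/p_v$ is largest, we see that $\beta f=0$ if and only if $f$ is proportional to $p=(p_v)_{v\in V}$. Some vertex is ordinary by (H1), so the kernel of $\beta$ is $\Z p$.

\subsection{Debt Cycles}\label{subsec:cycles}

A \emph{debt cycle} is a nonempty sequence of borrowing moves that returns to its starting divisor and in which each move is made by a vertex with a negative chip count. We call that count the \emph{value} of the move. Since $\ker\beta=\Z p$, there is an integer $k\geq1$ such that each vertex $v$ borrows exactly $kp_v$ times. We call $k$ the \emph{multiplicity} of the cycle.

\begin{lemma}\label{lem:cycles}
If a debt cycle starts at $D$, then $D$ is unwinnable. Conversely, the class of any unwinnable divisor contains a debt cycle of multiplicity $1$.
\end{lemma}

\begin{proof}
Suppose a debt cycle starts at $D$ and $D+\beta f\geq0$. After adding a multiple of $p$, we may assume $f\geq0$. Repeat the cycle indefinitely, and consider the first move at which some vertex $v$ borrows for the $(f(v)+1)$st time. Before this move, $v$ has borrowed $f(v)$ times and every other vertex $w$ has borrowed at most $f(w)$ times. By~\eqref{eq:beta}, the value of the move is at least $(D+\beta f)(v)\geq0$, a contradiction.

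Now let $D$ be unwinnable. Every equivalent divisor has a vertex in debt, so we may keep borrowing at such vertices forever. The count at $v$ never exceeds $\max(D(v),s_v-1)$, and the degree is constant. Only finitely many divisors can occur, so we obtain a debt cycle. Say it starts at $D'$ and has multiplicity $k$.

For each $v$, delete the first $(k-1)p_v$ moves of $v$, and perform the remaining moves starting from $D'$. Consider a remaining move, made by $v$, and let $f$ count the earlier moves in the original cycle. The earlier moves in the new sequence are counted by $f'=(f-(k-1)p)^+$. We have $f'\geq f-(k-1)p$, with equality at $v$, so $(\beta f')(v)\leq(\beta f)(v)$. The move therefore still has negative value, and the new sequence is a debt cycle of multiplicity $1$.
\end{proof}

\subsection{The Degree of a Debt Cycle}\label{subsec:degree}

The degree of the divisors in a cycle is determined by the values of its moves, regardless of their order.

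\begin{lemma}\label{lem:degree}
Suppose a debt cycle starts at $D$, and let $\alpha_v$ be the mean value of the moves made by $v$. Then $\deg D=\sum_v(\alpha_v+s_v/2)$.
\end{lemma}

\begin{proof}
For $f\in\Z^V$, define
\[ Q(f)=\sum_v\frac{2D(v)f(v)+s_vf(v)^2}{2p_v}-\sum_{\{v,w\}}m_{vw}f(v)f(w), \]
where the second sum runs over unordered pairs. By~\eqref{eq:beta},
\[ Q(f+\ee_v)-Q(f)=\frac{(D+\beta f)(v)+s_v/2}{p_v}. \]
Summing over the moves of a cycle of multiplicity $k$ gives $Q(kp)=k\sum_v(\alpha_v+s_v/2)$. Since $\sum_vs_vp_v=2\sum_{\{v,w\}}m_{vw}p_vp_w$, direct substitution gives $Q(kp)=k\deg D$.
\end{proof}

For each vertex $v$, let
\[ T_v=\{x\in\Z:-q_v\leq x\leq-1,\ x\equiv-1\pmod{d_v}\}. \]
So $T_v=\{-1\}$ when $v$ is ordinary. In general, $T_v$ is an arithmetic progression from $d_v-q_v-1$ to $-1$, and it is preserved by the reflection
\begin{equation}\label{eq:reflect}
 x\mapsto d_v-q_v-2-x=K(v)-s_v-x.
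\end{equation}
Call a debt cycle \emph{tight} if every move of every vertex $v$ has its value in $T_v$. Let $\mcN$ be the set of divisors whose class contains a tight cycle.

\begin{lemma}\label{lem:tight}
If $\nu\in\mcN$, then $\nu$ is unwinnable, $\deg\nu=g-1$, and $K-\nu\in\mcN$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:cycles}. For the others, fix a tight cycle in the class of $\nu$.

Let $v$ be a hub. By (H2), a move of any neighbor takes exactly $q_v$ chips from $v$. So the values of consecutive moves of $v$ increase by $s_v$ modulo $q_v$. The order of $s_v$ modulo $q_v$ is $q_v/d_v=|T_v|$. This number divides $p_v$, because $c_v$ divides $d_v$. Hence $v$ takes each value in $T_v$ equally often. The same is trivially true at an ordinary vertex. By~\eqref{eq:reflect}, we get $\alpha_v=(K(v)-s_v)/2$ for all $v$. Lemma~\ref{lem:degree} now gives $\deg\nu=\frac12\deg K=g-1$.

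Finally, replace each divisor $D$ in the cycle by $K-D$, and reverse the order. A move from $D$ to $D+\beta_v$ with value $x$ becomes a move from $K-D-\beta_v$ to $K-D$. This is again a borrowing move at $v$, and its value is $K(v)-s_v-x\in T_v$. So the class of $K-\nu$ contains a tight cycle.
\end{proof}

\subsection{Tightening a Debt Cycle}\label{subsec:tighten}

The main step is to reschedule a debt cycle so that each hub borrows as soon as it falls into debt.

\begin{lemma}\label{lem:dominate}
For every unwinnable divisor $D$, there exists $\nu\in\mcN$ with $D\leq\nu$.
\end{lemma}

\begin{proof}
The conclusion depends only on the class of $D$. By Lemma~\ref{lem:cycles}, we may assume that a debt cycle of multiplicity $1$ starts at $D$. Each ordinary vertex borrows exactly once in this cycle. List the ordinary vertices as $v_1,\ldots,v_N$, in the order in which they borrow.

For any divisor $A$, define $\overline A$ by adding, for each hub $v$, the unique integer multiple of $\beta_v$ that brings the count at $v$ into the interval $[0,s_v-1]$. By (H1), these adjustments do not interfere with one another. Adding $\beta_v$ to $A$, for a hub $v$, does not change $\overline A$.

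Suppose $A$ occurs in our cycle. The count at a hub $v$ is at most $s_v-1$ just after $v$ borrows, and it does not increase until $v$ borrows again. Reading the moves cyclically, we conclude that $A(v)\leq s_v-1$. So $\overline A$ is obtained by adding nonnegative multiples of the $\beta_v$, and
\begin{equation}\label{eq:settle}
 \overline A(w)\leq A(w)\quad\text{for every ordinary vertex $w$.}
\end{equation}

For $0\leq j\leq N$, put
\[ B_j=\overline{D+\beta_{v_1}+\cdots+\beta_{v_j}}. \]
Since $\beta p=0$, we have $B_N=B_0$. If $A$ is the divisor at which $v_j$ borrows in the original cycle, then $\overline A=B_{j-1}$. Thus $B_{j-1}(v_j)<0$ by~\eqref{eq:settle}. Starting from $B_{j-1}$, let $v_j$ borrow. Each hub $v$ now has a count in $[-q_v,s_v-1]$. Let each hub borrow until it is out of debt. The result is $B_j$.

Doing this for $j=1,\ldots,N$ gives a new debt cycle starting at $B_0\sim D$. In this cycle each ordinary vertex borrows once, and the moves of a hub $v$ have values in $[-q_v,-1]$. These values are all congruent modulo $d_v$, since the count at $v$ changes only by $s_v$ or by $-q_v$.

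Define a divisor $F\geq0$ as follows. Let $F(v_j)=-1-B_{j-1}(v_j)$. For a hub $v$, let $F(v)$ be the least nonnegative integer whose addition makes the values of $v$ congruent to $-1$ modulo $d_v$. This addition keeps each value in $[-q_v,-1]$. Adding $F$ to every divisor of the new cycle therefore produces a tight cycle. Hence $D+F\in\mcN$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RR}}\label{subsec:proofRR}

Write $\deg^+A=\sum_vA(v)^+$. By definition, $r(D)+1$ is the least degree of a divisor $E\geq0$ for which $D-E$ is unwinnable. For any such $E$, Lemma~\ref{lem:dominate} gives $\nu\in\mcN$ with $D-E\leq\nu$, and then $\deg^+(D-\nu)\leq\deg E$. Conversely, if $\nu\in\mcN$ and $E=(D-\nu)^+$, then $D-E\leq\nu$ is unwinnable. Thus
\[ r(D)+1=\min_{\nu\in\mcN}\deg^+(D-\nu). \]
By Lemma~\ref{lem:tight}, the map $\nu\mapsto K-\nu$ permutes $\mcN$, so
\[ r(K-D)+1=\min_{\nu\in\mcN}\deg^+(\nu-D). \]
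For each $\nu\in\mcN$, we have $\deg^+(D-\nu)-\deg^+(\nu-D)=\deg D-(g-1)$. The two minima differ by the same amount. \qed

\begin{example}\label{ex:sharp}
Consider two weighted graphs on $\{0,1,2\}$. In the first, vertex $0$ has weight $5$ and is joined to the ordinary vertices $1$ and $2$ by one edge and two edges, respectively. This graph violates only (H2). The second is the path with middle vertex $0$ and weights $(p_0,p_1,p_2)=(10,1,2)$. It violates only (H1).

In both graphs, the class of $D$ is specified by the pair $(\deg D,k)$, where $k$ is $D(2)-2D(1)$ modulo $10$. For $k=0,1,\ldots,9$, the least degree of a winnable class is
\[ 0,\ 1,\ 2,\ 3,\ 3,\ 4,\ 2,\ 3,\ 1,\ 2. \]
Adding a chip changes $k$ by $0$, $-2$, or $1$. So the classes $(2,3)$ and $(3,5)$ are unwinnable but become winnable when any chip is added. They are maximal unwinnable classes of different degrees.

This rules out a Riemann--Roch formula for any choice of $K$ and $g$. Indeed, such a formula gives $r(K-\nu)=g-2-\deg\nu$ for unwinnable $\nu$. Then $K-\nu-E$ is unwinnable for some $E\geq0$ of degree $g-1-\deg\nu$, and hence so is $\nu+E$. Every maximal unwinnable divisor would therefore have degree $g-1$.
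\end{example}

\section{Quantized Models as Hub Graphs}\label{sec:models}

This section proves Theorems~\ref{thm:quant} and~\ref{thm:symm}. A move that preserves degree is determined by its effect on $[n]$, so we omit coordinate $0$ throughout. For $S\subseteq[n]$, let $s=|S|$ and let $\ones_S$ be the indicator vector of $S$.

\subsection{Proof of Theorem~\ref{thm:quant}}

Form a hub graph from $M$ by adding a vertex $0$ of weight $p$, joined by one edge to each vertex of $[n]$. The move $\phi_{[n]}$ subtracts $\ones$, which is the effect of one borrowing move at $0$.

Suppose $0<s<n$. Since $sp/n$ is not an integer,
\[ 1+\lfloor(n-s)p/n\rfloor=p-\lfloor sp/n\rfloor. \]
So $\phi_S$ has the same effect as firing each vertex of $S$ once in the hub graph and then firing vertex $0$ exactly $\lfloor sp/n\rfloor$ times. It follows that the moves $\phi_S$ generate the same lattice as the moves of the hub graph. The two games thus have the same rank function, and~\eqref{eq:K} gives the stated $K$ and $g$. \qed

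\begin{remark}
The rational model is therefore equivalent to a star with $b$ leaves and a center of weight $a$. Its canonical divisor has image $0$ in $\mcG$, so $D\mapsto K-D$ induces negation on $\mcG$. The duality $D\mapsto(a-1-\lfloor a/b\rfloor)\ones-D$ of~\cite{BLW} induces the same map. Theorem~\ref{thm:RR} also applies to the star when $a$ and $b$ are not coprime, and it then gives $g=(ab-a-b+\gcd(a,b))/2$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:symm}}

Put $a=mn+cp$. The lattice $L(m,c,p)$ is generated by $c\ones$ and the vectors $a\ee_i-m\ones$. The entries of any vector in this lattice are congruent to one another modulo $a$, and its constant vectors are exactly the multiples of $c\ones$. The theorem follows from the next two lemmas.

\begin{lemma}
If $\gcd(p,n)=1$, then each coset of $L(m,c,p)$ has a unique reduced vector, and the reduced vectors are those described in Theorem~\ref{thm:symm}(b).
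\end{lemma}

\begin{proof}
Call a vector \emph{parking} if it is nonnegative and satisfies the bounds in part~(b). For $1\leq s\leq n$, let $W(s)=ms+c(\lceil sp/n\rceil-1)$. Then
\[ W(s)\geq0,\qquad a-W(s)=u_{n-s+1},\qquad nW(s)<as. \]
The vector $W(s)\ones-a\ones_S$ lies in the lattice and has negative sum. If $x\geq0$ is not parking, there is a nonempty $S$ with $x_i\geq u_{n-s+1}$ for all $i\in S$. Adding $W(s)\ones-a\ones_S$ keeps $x$ nonnegative and lowers its sum. So every reduced vector is parking.

It remains to show that a coset contains at most one parking vector. Let $x$ and $y$ be parking vectors in the same coset, with $|y|\leq|x|$. Their entries are less than $u_n\leq a$. Hence $y-x=k\ones-a\ones_S$ for some $S$ and some $k$ with $0\leq k<a$. The constant vector $(k-ms)\ones$ lies in the lattice, so $k=ms+cj$ for an integer $j$. Now
\[ 0\geq|y|-|x|=nk-as=c(nj-sp). \]
If $S$ is empty, then $k=0$ and $x=y$. Otherwise $j\leq sp/n$. Equality is excluded by coprimality when $s<n$, and by $k<a$ when $s=n$. Thus $k\leq W(s)$. For $i\in S$, we get $x_i\geq a-k\geq u_{n-s+1}$, so $x$ is not parking. This is a contradiction.
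\end{proof}

\begin{lemma}
Let $L$ be as in Theorem~\ref{thm:symm}. If each coset of $L$ has a unique reduced vector, then $L=L(m,c,p)$ for some $m\geq0$ and $c,p\geq1$ with $\gcd(p,n)=1$.
\end{lemma}

\begin{proof}
Let $a$ and $c$ be the least positive integers with $a(\ee_1-\ee_2)\in L$ and $c\ones\in L$. For $x\in L$, symmetry gives $(x_i-x_j)(\ee_i-\ee_j)\in L$. So the entries of $x$ are congruent modulo $a$. A reduced vector has all entries less than $a$, since otherwise we could move $a$ chips to another vertex and obtain a second reduced vector.

The reduced vector in $a\ee_1+L$ must therefore be constant, say $m\ones$. Since $a\ee_1$ is not reduced, $mn<a$. By symmetry, $a\ee_i-m\ones\in L$ for every $i$. Summing over $i$ shows that $a-mn=cp$ for an integer $p\geq1$. Any vector of $L$ has the form $az+k\ones$ with $z\in\Z^n$, and subtracting $\sum_iz_i(a\ee_i-m\ones)$ leaves a constant vector. Hence $L=L(m,c,p)$.

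Suppose $n$ divides $sp$ for some $S$ with $0<s<n$. Put $k=ms+c(sp/n)=sa/n$, so that $0<k<a$. The distinct vectors $x=(a-k)\ones_S$ and $y=k(\ones-\ones_S)$ lie in the same coset and have the same sum. Let $z$ be the reduced vector of this coset. Its entries lie in $[0,a)$, and the entries of $z-x$ are congruent modulo $a$. So $z$ equals some $\alpha\geq0$ on $S$ and some $\alpha'\geq0$ off $S$, where $\alpha-\alpha'$ is $a-k$ or $-k$. Thus $z=x+\alpha'\ones$ or $z=y+\alpha\ones$. In either case $|z|\geq|x|=|y|$. Both $x$ and $y$ are then reduced, a contradiction. So $\gcd(p,n)=1$.
\end{proof}

\section{The Rank Function of the Rational Model}\label{sec:rank}

From now on, we work in the rational model with coprime parameters $(a,b)$. This section proves Theorem~\ref{thm:rank}. A divisor class is specified by its degree and its image in $\mcG$. The nonnegative vectors that represent the image of $D$ are
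\[ \bigl(\langle D(i)+j\rangle\bigr)_{i\in[b]}+az,\qquad j\in\Z_a,\quad z\in\Z_{\geq0}^b. \]
The sums of these vectors form the set
\begin{equation}\label{eq:Delta}
 \Delta(D)=\bigsqcup_{j\in\Z_a}\bigl(\sigma_j(D)+a\Z_{\geq0}\bigr).
\end{equation}
The union is disjoint because $\sigma_j\equiv\sigma_0+jb\pmod a$ and $\gcd(a,b)=1$.

\subsection{The Rank Formula}

Let $h(D)$ be the number of elements of $\Delta(D)$ that are at most $\deg D$. By~\eqref{eq:Delta}, this is the sum in Theorem~\ref{thm:rank}(a), so that part is the following lemma.

\begin{lemma}\label{lem:rank}
For every divisor $D$, $r(D)+1=h(D)$.
\end{lemma}

\begin{proof}
We check three properties of $h$.

First, $h(D)>0$ if and only if $D$ is winnable. Both conditions say that some nonnegative representative on $[b]$ leaves a nonnegative number of chips for the sink.

Second, removing one chip lowers $h$ by $0$ or $1$. This is clear at the sink, where $\Delta(D)$ does not change. If a chip is removed at $i\in[b]$, then $\deg D-\sigma_j$ drops by $a$ for the unique $j$ with $\langle D(i)+j\rangle=0$, and it is unchanged for every other $j$.

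Third, if $h(D)>0$, then removing some chip lowers $h$. Choose $j$ with $\sigma_j$ least, so that $\sigma_j\leq\deg D$. Some $i\in[b]$ has $\langle D(i)+j\rangle=0$, since otherwise $\sigma_{j-1}=\sigma_j-b$. Removing a chip at $i$ lowers the $j$th summand by $1$.

So the least number of chips whose removal makes $D$ unwinnable is $h(D)$.
\end{proof}

In particular, the numbers $\delta_0<\delta_1<\cdots$ of \S\ref{subsec:rank} are the elements of $\Delta(D)$. Theorem~\ref{thm:quant} gives $r(D_d)=d-g$ for $d>2g-2$. Hence $\delta_i=g+i$ for large $i$, and $\lambda(D)$ is indeed a partition.

\subsection{Simultaneous Cores}

Call a set of integers $\Delta=\{\delta_0<\delta_1<\cdots\}$ \emph{admissible} if it is closed under adding $a$ and adding $b$, and $\delta_i=g+i$ for all large $i$.

\begin{lemma}\label{lem:admissible}
The map $D\mapsto\Delta(D)$ induces a bijection from the $S_b$-orbits on $\mcG$ to the admissible sets.
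\end{lemma}

\begin{proof}
Let $n_j$ be the number of $i\in[b]$ with $D(i)+j\equiv-1\pmod a$. Then
\begin{equation}\label{eq:step}
 \sigma_j+b=\sigma_{j+1}+an_j.
\end{equation}
So $\Delta(D)$ is closed under adding $b$ and is admissible. The $\sigma_j$ are the least elements of $\Delta(D)$ in the residue classes modulo $a$. Thus $\Delta(D)$ determines the sequence $(\sigma_j)$ up to a cyclic shift. By~\eqref{eq:step}, it determines the multiset of residues $D(i)$ up to a common translation. This proves injectivity.

Given an admissible set $\Delta$, let $\tau_j$ be its least element congruent to $jb$ modulo $a$. The numbers $n_j=(\tau_j+b-\tau_{j+1})/a$, for $j\in\Z_a$, are nonnegative integers with sum $b$. Choose $D$ having $n_j$ non-sink entries congruent to $-1-j$ for each $j$. By~\eqref{eq:step}, $\sigma_j(D)-\tau_j$ is independent of $j$. So $\Delta(D)$ is a translate of $\Delta$. Both sets have $\delta_i=g+i$ for large $i$, so they are equal.
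\end{proof}

A partition $\lambda=(\lambda_0,\lambda_1,\ldots)$ has no hook of length $k$ exactly when the set $\{i-\lambda_i:i\geq0\}$ is closed under adding $k$. The relation $\delta_i=g+i-\lambda_i$ therefore matches admissible sets with $(a,b)$-cores. This proves Theorem~\ref{thm:rank}(c).

For part~(d), let $\Gamma=a\Z_{\geq0}+b\Z_{\geq0}$, and note that $\Delta(0)=\Gamma$. Recall that $k\in\Gamma$ if and only if $2g-1-k\notin\Gamma$. The first-column hook lengths of $\lambda(0)$ are the positive integers $2g-1-k$ with $k\in\Gamma$, so they are the positive integers outside $\Gamma$. Vandehey's theorem~\cite{Van}, reproved in~\cite{Fay}, states that the partition with these first-column hook lengths contains every $(a,b)$-core. Hence $\lambda_r(D)\leq\lambda_r(0)$, or equivalently $\delta_r(D)\geq\delta_r(0)$, for every $D$. Since $\delta_r(0)$ is the $r$th smallest positive element of $\Gamma$, part~(d) follows.

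\subsection{Comparison with the Curve}

We now prove Theorem~\ref{thm:rank}(b). On $X$, the function $x-\xi_i$ has divisor $a(P_i-P_0)$, and $y$ has divisor $P_1+\cdots+P_b-bP_0$. Multiplying $y$ by an $a$th root of unity defines an automorphism of $X$ that fixes every $P_i$. So the Riemann--Roch space of $\sum_iD(i)P_i$ is the direct sum of its intersections with the eigenspaces $y^j\C(x)$, for $0\leq j<a$.

Write a nonzero element of the $j$th eigenspace as
\[ y^j\,\psi(x)\prod_{i=1}^b(x-\xi_i)^{-\lfloor(D(i)+j)/a\rfloor},\qquad\psi\in\C(x). \]
The conditions at points other than $P_0$ say exactly that $\psi$ is a polynomial. The condition at $P_0$ is
\[ a\deg\psi\leq D(0)-jb+a\sum_{i=1}^b\left\lfloor\frac{D(i)+j}{a}\right\rfloor=\deg D-\sigma_j(D). \]
The Riemann--Roch space therefore has dimension $h(D)=r(D)+1$. Taking $\deg D$ large shows that $X$ has genus $g$.

Conversely, let $A$ be any divisor on $X$, and put $A_d=A+(d-\deg A)P_0$. Let $\Delta$ be the set of $d$ with $h^0(A_d)>h^0(A_{d-1})$. Multiplication by $x$ and by $y$ shows that $\Delta$ is closed under adding $a$ and $b$. The Riemann--Roch theorem on $X$ then shows that $\Delta$ is admissible. By Lemma~\ref{lem:admissible}, $\Delta=\Delta(D)$ for some $D$. So $h^0(A_d)=r(D_d)+1$ for every $d$, including $d=\deg A$. This completes the proof of Theorem~\ref{thm:rank}.

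\section{Enumeration of Ranks and Cores}\label{sec:enum}

We keep the setup of \S\ref{sec:rank} and prove Theorem~\ref{thm:enum}.

\subsection{The Product Formula}

For a fixed element of $\mcG$, represented by $D$, Lemma~\ref{lem:rank} and~\eqref{eq:Delta} give
\begin{equation}\label{eq:series}
 \sum_d\bigl(r(D_d)+1\bigr)t^d=\frac{1}{(1-t)(1-t^a)}\sum_{j\in\Z_a}t^{\sigma_j(D)}.
\end{equation}
The last sum is $\sum_xt^{|x|}$, where $x$ runs over the $a$ representatives of this element in $\{0,\ldots,a-1\}^b$.

Such a vector $x$ represents a $w$-fixed element of $\mcG$ if and only if $wx=x$. Indeed, if $wx\equiv x+j\ones\pmod a$, then summing the entries gives $jb\equiv0$, so $j\equiv0\pmod a$. The fixed vectors are those that are constant on each cycle of $w$, and their generating function is $\prod_i[a]_{t^{\mu_i}}$. Summing~\eqref{eq:series} over the fixed elements of $\mcG$ gives $\chi_w(t)/(1-t)^2$.

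Now average over $w\in S_b$. By Burnside's lemma, the left side becomes the sum over orbits of divisor classes. Likewise, $\prod_i[a]_{t^{\mu_i}}$ becomes the generating function for $b$-element multisets from $\{0,\ldots,a-1\}$. This is the Gaussian binomial coefficient
\[ \prod_{i=1}^b\frac{[a+i-1]_t}{[i]_t}=[a]_t\Cat_{a,b}(t). \]
This proves part~(a).

\subsection{Contents and Sizes}

We treat the two cases of parts~(b) and~(c) together. Let $\Omega$ be either the set of $S_b$-orbits on $\mcG$ or the set of elements fixed by $w$. Let $C(t)=\sum_kC_kt^k$ be $\Cat_{a,b}(t)$ or $\chi_w(t)$, respectively. Part~(a) says that
\begin{equation}\label{eq:total}
 \sum_{D\in\Omega}\bigl(r(D_d)+1\bigr)=\sum_kC_k\,(d+1-k)^+.
\end{equation}
Since $r(D_d)=d-g$ for large $d$, the series $C(t)$ is a polynomial with $C(1)=|\Omega|$. Its product formula gives $t^{2g}C(1/t)=C(t)$, so $C_k=C_{2g-k}$.

Row $i\geq0$ of $\lambda(D)$ has a cell of content $\ell$ exactly when $0\leq i+\ell<\lambda_i$. The second inequality is equivalent to $\delta_i\leq g-1-\ell$, and it holds automatically when $i+\ell<0$. So the number of cells of content $\ell$ in $\lambda(D)$ is
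\[ r(D_{g-1-\ell})+1-(-\ell)^+. \]
By~\eqref{eq:total}, the total over $\Omega$ is
\[ \sum_kC_k\bigl((g-k-\ell)^+-(-\ell)^+\bigr). \]
If $\ell\geq0$, replace $k$ by $2g-k$. If $\ell<0$, use the identity $z^+=z+(-z)^+$ and the fact that $\sum_kC_k(g-k)=0$. In both cases the total is $\sum_kC_k(k-g-|\ell|)^+$. With Theorem~\ref{thm:rank}(c), this proves part~(b).

For any integer $z$, we have $\sum_{\ell\in\Z}(z-|\ell|)^+=(z^+)^2$. Summing over $\ell$ and using symmetry again, we find that the average size of $\lambda(D)$ over $\Omega$ is $\frac12\Var(C)$, where
\[ \Var(C)=\frac{1}{C(1)}\sum_kC_k(k-g)^2=\frac{d^2}{dz^2}\log C(e^z)\Big|_{z=0}. \]
The last expression is additive over products, and it equals $\mu^2(k^2-1)/12$ for the factor $[k]_{t^\mu}$. Therefore
\[ \Var(\chi_w)=\frac{(a^2-1)\left(\sum_i\mu_i^2-1\right)}{12} \]
and
\[ \Var(\Cat_{a,b})=\sum_{i=2}^b\frac{(a+i-1)^2-i^2}{12}=\frac{(a-1)(b-1)(a+b+1)}{12}. \]
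This proves part~(c) and completes the proof of Theorem~\ref{thm:enum}.

\begin{thebibliography}{BLW26}

\bibitem[AB10]{AB} A.~Asadi and S.~Backman, Chip-firing and Riemann--Roch theory for directed graphs, arXiv:1012.0287.

\bibitem[ABC+25]{ABC} H.~Aono, E.~Burkholder, O.~Craig, K.~Dikobe, D.~Jensen, and E.~Norris, Refined Brill--Noether theory for complete graphs, arXiv:2501.06083.

\bibitem[AHJ14]{AHJ} D.~Armstrong, C.~R.~H. Hanusa, and B.~C. Jones, Results and conjectures on simultaneous core partitions, \emph{European J. Combin.} 41 (2014).

\bibitem[ALW16]{ALW} D.~Armstrong, N.~A. Loehr, and G.~S. Warrington, Rational parking functions and Catalan numbers, \emph{Ann. Comb.} 20 (2016).

\bibitem[AM10]{AM} O.~Amini and M.~Manjunath, Riemann--Roch for sub-lattices of the root lattice $A_n$, \emph{Electron. J. Combin.} 17 (2010).

\bibitem[And02]{And} J.~Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, \emph{Discrete Math.} 248 (2002).

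\bibitem[BEG03]{BEG} Y.~Berest, P.~Etingof, and V.~Ginzburg, Finite-dimensional representations of rational Cherednik algebras, \emph{Int. Math. Res. Not.} (2003).

\bibitem[BL92]{BL} A.~Bj\"orner and L.~Lov\'asz, Chip-firing games on directed graphs, \emph{J. Algebraic Combin.} 1 (1992).

\bibitem[BLW26]{BLW} S.~Backman, N.~A. Loehr, and G.~S. Warrington, Quantized rational chip-firing, arXiv:2603.15451.

\bibitem[BN07]{BN} M.~Baker and S.~Norine, Riemann--Roch and Abel--Jacobi theory on a finite graph, \emph{Adv. Math.} 215 (2007).

\bibitem[CL96]{CL} F.~R.~K. Chung and R.~P. Langlands, A combinatorial Laplacian with vertex weights, \emph{J. Combin. Theory Ser. A} 75 (1996).

\bibitem[CLB16]{CLB} R.~Cori and Y.~Le~Borgne, On computation of Baker and Norine's rank on complete graphs, \emph{Electron. J. Combin.} 23 (2016).

\bibitem[CP16]{CP} F.~Cools and M.~Panizzut, The gonality sequence of complete graphs, arXiv:1605.03749.

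\bibitem[Doy23]{Doy} B.~Doyle, Algorithms for chip-firing on weighted graphs, arXiv:2311.00194.

\bibitem[Fay11]{Fay} M.~Fayers, The $t$-core of an $s$-core, \emph{J. Combin. Theory Ser. A} 118 (2011).

\bibitem[FF22]{FF} N.~Folinsbee and J.~Friedman, Generalized Riemann functions, their weights, and the complete graph, arXiv:2205.13592.

\bibitem[GH16]{GH} P.~Gaydarov and S.~Hopkins, Parking functions and tree inversions revisited, \emph{Adv. in Appl. Math.} 80 (2016).

\bibitem[GM13]{GM} E.~Gorsky and M.~Mazin, Compactified Jacobians and $q,t$-Catalan numbers, I, \emph{J. Combin. Theory Ser. A} 120 (2013).

\bibitem[HT15]{HT} B.~Hujter and L.~T\'othm\'er\'esz, Chip-firing based methods in the Riemann--Roch theory of directed graphs, arXiv:1511.03568.

\bibitem[JM09]{JM} R.~James and R.~Miranda, A Riemann--Roch theorem for edge-weighted graphs, arXiv:0908.1197.

\bibitem[Joh18]{Joh} P.~Johnson, Lattice points and simultaneous core partitions, \emph{Electron. J. Combin.} 25 (2018).

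\bibitem[KZ16]{KZ} Y.~Kopeliovich and S.~Zemel, On spaces associated with invariant divisors on Galois covers of Riemann surfaces and their applications, arXiv:1609.02296.

\bibitem[Lor12]{Lor} D.~Lorenzini, Two-variable zeta-functions on graphs and Riemann--Roch theorems, \emph{Int. Math. Res. Not.} (2012).

\bibitem[Mah04]{Mah} H.~Maharaj, Code construction on fiber products of Kummer covers, \emph{IEEE Trans. Inform. Theory} 50 (2004).

\bibitem[OS12]{OS} A.~Oblomkov and V.~Shende, The Hilbert scheme of a plane curve singularity and the HOMFLY polynomial of its link, \emph{Duke Math. J.} 161 (2012).

\bibitem[Pfl17]{Pfl} N.~Pflueger, Special divisors on marked chains of cycles, \emph{J. Combin. Theory Ser. A} 150 (2017).

\bibitem[Van08]{Van} J.~Vandehey, Containment in $(s,t)$-core partitions, arXiv:0809.2134.

\bibitem[Wan16]{Wang} V.~Y. Wang, Simultaneous core partitions: parameterizations and sums, \emph{Electron. J. Combin.} 23 (2016).

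\end{thebibliography}

\end{document}
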